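\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\d{\partial}\def\ddj{\dot\Delta_j}\def\dB{\dot B}
\def\dv{\operatorname{div}}\def\curl{\operatorname{curl}}\def\fa{\mathfrak a}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cH{\mathcal H}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\ls{\lesssim}

\begin{document}
\title[Compressible Navier-Stokes equations]{Optimal decay for large solutions of the compressible Navier-Stokes equations in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier-Stokes equations in the critical $L^p$ framework. Xin and Xu obtained heat decay rates for small solutions with low frequencies in $\dot B^{-\sigma_1}_{2,\infty}$. We remove the smallness altogether when $d=2$, $\gamma>1$ or $d=3$, $\gamma>3/2$: \textit{every} global solution tends to equilibrium in the critical norm, and has these rates under the same low-frequency condition. The energy may be infinite, and no bound uniform in time is assumed. We also lift the restriction on the number of derivatives. The low frequencies decay at the heat rate with \textit{all} their derivatives, and the high frequencies are $O(e^{-c\sqrt{t\log t}})$. For small solutions, this holds in every dimension $d\ge2$.
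\end{abstract}
\maketitle

\section{Introduction}
The density $\rho$ and the velocity $u$ of a viscous isentropic gas in $\R^d$ satisfy
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\d_t\rho+\dv(\rho u)=0,\\[1ex]
\d_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\nabla P(\rho)=0.
\end{array}\right.
\end{equation}
Here $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>1$. The viscosities are constants with $\mu>0$ and $\lambda+2\mu>0$. The solution tends to $(\rho_\infty,0)$ at spatial infinity. We rescale so that $\rho_\infty=P'(1)=\lambda+2\mu=1$, and put $a=\rho-1$.

Matsumura and Nishida \cite{MN} constructed small smooth solutions and found that they decay like the heat flow. Danchin \cite{D00} treated small data of critical regularity. His result was extended to $L^p$ spaces by Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{H}, in the range
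\begin{equation}\label{p}
2\le p\le\min\Big(4,\frac{2d}{d-2}\Big),\qquad p\ne4\ \text{ if }\ d=2,
\end{equation}
which we assume throughout. With the notation of Section 3, set
\begin{align*}
\cX(t)&=\|(a,u)\|^\ell_{\dB^{d/2-1}_{2,1}}+\cX^h(t),&\cX^h(t)&=\|(\nabla a,u)\|^h_{\dB^{d/p-1}_{p,1}},\\
\cY(t)&=\|(a,u)\|^\ell_{\dB^{d/2+1}_{2,1}}+\cY^h(t),&\cY^h(t)&=\|(a,\nabla u)\|^h_{\dB^{d/p}_{p,1}}.
\end{align*}
A \emph{global solution} is a solution with $\inf\rho_0>0$ which is continuous on $[0,\infty)$ for the norm $\cX$ and has $\cY\in L^1_{loc}([0,\infty))$. Such solutions are unique \cite{D14}.

\begin{thm}[\cite{CD,CMZ,H}]\label{small}
Let $d\ge2$. If $\cX(0)$ is small enough, there is a global solution, and $\sup_t\cX+\int_0^\infty\cY\,dt\le C\cX(0)$. The supremum in time may be taken on each dyadic block before summation.
\end{thm}
These solutions satisfy $\cX(t)\to0$. Indeed $\cX(t_n)\to0$ whenever $\cY(t_n)\to0$, by dominated convergence, and the theorem can be applied again at $t_n$.

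Decay rates in this framework are due to Danchin and Xu \cite{DX} and Xu \cite{X}, for data that are also small in a negative Besov norm. Xin and Xu showed that this norm need only be finite.

\begin{thm}[\cite{XX}, Theorem 2.1 and its proof]\label{XX}
In Theorem \ref{small}, suppose that
\begin{equation}\label{low}
\|(a_0,u_0)\|^\ell_{\dB^{-\sigma_1}_{2,\infty}}<\infty,\qquad 1-\frac d2<\sigma_1\le\sigma_0:=\frac{2d}p-\frac d2 .
\end{equation}
Then $\|(a,u)(t)\|^\ell_{\dB^{-\sigma_1}_{2,\infty}}$ is bounded and $\cX(t)\ls(1+t)^{-(d/2-1+\sigma_1)/2}$. Hence, with $\tilde\sigma_1=\sigma_1+\frac d2-\frac dp$,
\[
\|\Lambda^\sigma(a,u)(t)\|_{L^p}\ls(1+t)^{-(\sigma+\tilde\sigma_1)/2}\qquad\text{for }-\tilde\sigma_1<\sigma\le d/p-1 .
\]
\end{thm}
Brandolese, Shou, Xu and Zhang \cite{BSXZ} later proved that the Besov condition is also necessary, and obtained lower bounds. All these works require $\cX(0)$ to be small.

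Large global solutions exist as well \cite{DM,HHW}. For incompressible flows, Gallagher, Iftimie and Planchon \cite{GIP} proved that every global solution in a critical Besov space tends to zero. The closest results known to us for \eqref{NS} are conditional and concern $d=3$. He, Huang and Wang \cite{HHW} obtained optimal rates for data in $H^2\cap L^{p_0}$, $1\le p_0<2$, assuming $\mu>\lambda/2$ and $\sup_t\|\rho\|_{C^\alpha}<\infty$. Wu and Zhong \cite{WZ} work with a uniform upper bound on $\rho$ in place of the H\"older bound.

\section{Reformulation and main results}
Let $\cA=\mu\Delta+(1-\mu)\nabla\dv$. System \eqref{NS} reads
\begin{equation}\label{lin}
\d_ta+\dv u=f,\qquad \d_tu-\cA u+\nabla a=g,
\end{equation}
with $f=-\dv(au)$ and $g=-u\cdot\nabla u-I(a)\cA u-\nabla J(a)$. The functions $I(a)=\frac a{1+a}$ and $J(a)=\frac{(1+a)^{\gamma-1}-1}{\gamma-1}-a=O(a^2)$ are analytic near $0$. We also write
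\[
D=\d_t+u\cdot\nabla,\qquad D^*=\d_t+\dv(u\,\cdot),\qquad\Pi=(\rho^\gamma-1)/\gamma,
\]
so that $\rho Du=\cA u-\nabla\Pi$ and $D\Pi=-(1+\gamma\Pi)\dv u$.

\begin{thm}\label{main1}
Let $d=2$ and $\gamma>1$, or $d=3$ and $\gamma>3/2$. Then every global solution satisfies
\[
\lim_{t\to\infty}\cX(t)=0,\qquad\int_0^\infty\cY\,dt<\infty .
\]
For $d=3$ and $1<\gamma\le3/2$, this conclusion holds if and only if $\sup_t\|(\rho-2)_+\|_{L^3}<\infty$.
\end{thm}

\begin{thm}\label{main2}
Let $(a,u)$ be a global solution with \eqref{low}. Assume either that $d\in\{2,3\}$ and $\cX(t)\to0$, as in Theorem \ref{main1}, or that $d\ge2$ and $\cX(0)$ is small. Then there are $T,c>0$ such that, for $t\ge T$,
\begin{align}
\|(a,u)(t)\|^\ell_{\dB^s_{2,1}}&\le C_s\,t^{-(s+\sigma_1)/2}\qquad\text{for every }s>-\sigma_1,\label{dl}\\
\cX^h(t)&\le Ce^{-c\sqrt{t\log t}} .\label{dh}
\end{align}
\end{thm}

\begin{cor}\label{cor}
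In Theorem \ref{main2}, let $p\le m\le\infty$ and $\sigma=l+\frac dp-\frac dm>-\tilde\sigma_1$. Then, for $t\ge T$,
\[
\|\Lambda^la(t)\|_{L^m}\ \ (\text{if }\sigma\le\tfrac dp)\qquad\text{and}\qquad\|\Lambda^lu(t)\|_{L^m}\ \ (\text{if }\sigma<\tfrac dp+1)
\]
are bounded by $Ct^{-\frac d2(\frac12-\frac1m)-\frac{l+\sigma_1}2}$.
\end{cor}

We make a few comments.
\begin{enumerate}
\item Theorem \ref{main1} assumes no smallness, no finite energy, no relation between the viscosities and, in its first part, no uniform bound on the density. In two dimensions it covers all $\gamma>1$.
\item The upper limits for $\sigma$ in Corollary \ref{cor} are the regularity exponents of the solution class itself. The high-frequency rates in \cite{DX,X,XX} are algebraic. To our knowledge, \eqref{dh} and the full range in \eqref{dl} are new even for small solutions.
\item Global existence is a hypothesis, and the constants depend on the solution. Unlike \cite{XX}, we restrict ourselves to constant viscosities and power laws.
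\item We do not obtain the unconditional statement for $d\ge4$, or for $d=3$ and $\gamma\le3/2$. The latter range may be partly accessible to the estimates recently developed for weak solutions in \cite{HPZ}. We do not prove that \eqref{dh} is sharp.
\end{enumerate}

We now describe the proof. As in \cite{Ca,GIP}, we split the data into a small part and a part of finite energy, and we use the relative energy (see \cite{FJN}). The energy does not control the density in $L^\infty$, so Hoff's estimate \cite{Ho} for $\int\rho|Du|^2$ is not available. The main new tool is a Moreau--Yosida regularization of Hoff's functional, in which density and pressure are truncated at a level $L$. It is controlled by the energy dissipation for fixed $L$, and it stays small when $L$ is sent to infinity in a short time. This is a continuous analogue of De Giorgi's iteration. A logarithmic estimate in the spirit of Vishik \cite{V} then brings the solution back to the critical space. For Theorem \ref{main2} we use Gevrey weights, frozen above the frequency threshold because the density is not smoothed. Such weights go back to \cite{FT}; see \cite{OT} for their use in decay problems and \cite{HS} for the scale $\sqrt{t\log t}$.

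Section 3 collects the tools. Sections 4 and 5 contain the energy estimates and the eventual regularity. Section 6 treats the critical norms, and Section 7 concludes.

\section{Preliminary}
We write $\|\cdot\|_m$ for the $L^m$ norm and $\Lambda=(-\Delta)^{1/2}$. Let $z_j=\ddj z$ be the homogeneous dyadic blocks of \cite{BCD}, with spectrum in $\frac342^j\le|\xi|\le\frac832^j$, and let $\dot S_j=\sum_{i<j}\dot\Delta_i$. A large threshold $j_0$ is fixed. The Besov norms $\|\cdot\|^\ell$ and $\|\cdot\|^h$ involve the blocks $j\le j_0$ and $j\ge j_0$ respectively. We put $z^\ell=\sum_{j\le j_0}z_j$ and $z^h=z-z^\ell$.

We use the standard composition estimates and the following consequences of Bony's decomposition \cite[Chap.~2]{BCD}. For $s>0$,
\begin{gather}
\|FG\|_{\dB^s_{m,1}}\ls\|F\|_\infty\|G\|_{\dB^s_{m,1}}+\|G\|_\infty\|F\|_{\dB^s_{m,1}},\notag\\
\|F\nabla G\|_{\dB^s_{m,1}}\ls\|F\|_\infty\|G\|_{\dB^{s+1}_{m,1}}+\|G\|_\infty\|F\|_{\dB^{s+1}_{m,1}},\label{tame}\\
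\sum_j2^{js}\|u\cdot\nabla b_j-\ddj\dv(bu)\|_m\ls\|\nabla u\|_\infty\|b\|_{\dB^s_{m,1}}+\|b\|_\infty\|\nabla u\|_{\dB^s_{m,1}}.\label{comm}
\end{gather}
For $2\le m<\infty$ and $-d/m<s\le d/m$,
\begin{equation}\label{prod}
\|FG\|_{\dB^s_{m,1}}\ls\|F\|_{\dB^{d/m}_{m,1}}\|G\|_{\dB^s_{m,1}}.
\end{equation}
The next lemma is a variant of an estimate in \cite{DX}.

\begin{lem}\label{lowprod}
Let $m\ge p$ and $\frac1m+\frac1p\ge\frac12$. If $G$ has spectrum in $|\xi|\ge2^{j_0}$, then for $j\le j_0$,
\[
\|\ddj(FG)\|_2\ls2^{j(\frac dm+\frac dp-\frac d2)}\big(\|F\|_m+\|F\|^h_{\dB^{d/p}_{p,1}}\big)\|G\|_{\dB^{d/p-1}_{p,1}}.
\]
\end{lem}
\begin{proof}
For the finitely many blocks $G_i$ with $i\le j_0+4$, use H\"older's and Bernstein's inequalities. For larger $i$, only the products $F_{i'}G_i$ with $|i-i'|\le2$ contribute. They are summable in $L^{p/2}$ because $p<2d$.
\end{proof}
In particular, for $d\le3$, $p\le m\le4$ and $j\le j_0$,
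\begin{equation}\label{au}
\|\ddj(au)\|_2\ls2^{j(\frac{2d}m-\frac d2)}\big(\|(a,u)^\ell\|_m+\cX^h\big)^2 .
\end{equation}

For $|\xi|\le2^{j_0+2}$, the symbol of the semigroup of \eqref{lin} is $O(e^{-c_0t|\xi|^2})$, see \cite{CD}. The pair $Z=(a,\rho u)$ solves \eqref{lin} with $f=0$ and $g=\dv Q_1(Z)+\cA Q_2(Z)$. Here $Q=(Q_1,Q_2)$ is smooth for $a>-1$, and $|Q|\ls|Z|^2$, $|Q'|\ls|Z|$ when $\rho^{\pm1}$ and $u$ are bounded (the first bound needs only $\rho^{\pm1}$). Thus, for $j\le j_0$ and $t\ge T$,
\begin{equation}\label{duh}
\|Z_j(t)\|_2\ls e^{-c4^j(t-T)}\|Z_j(T)\|_2+2^j\int_T^te^{-c4^j(t-\tau)}\|\ddj Q(Z)\|_2\,d\tau .
\end{equation}
For high frequencies we use the effective velocity, as in \cite{H,XX}.

\begin{lem}\label{HF}
Let $2\le m\le\infty$, $j\ge j_0$ and $0\le c\le c_0$, with $c_0$ small. Solutions of \eqref{lin} satisfy
\[
e^{ct}\|(\nabla a_j,u_j)(t)\|_m+\int_0^te^{c\tau}\|(\nabla a_j,\nabla^2u_j)\|_m\,d\tau\ls\|(\nabla a_j,u_j)(0)\|_m+\int_0^te^{c\tau}R_j\,d\tau,
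\]
where $R_j=\|g_j\|_m+2^{-j}\|f_j\|_m+2^j\|f_j+u\cdot\nabla a_j\|_m+2^j\|\nabla u\|_\infty\|a_j\|_m$. If $f=-\dv(au)$ and $s>-1$, then
\begin{equation}\label{Rj}
\sum_{j\ge j_0}2^{js}R_j\ls\|g\|^h_{\dB^s_{m,1}}+\|u\|_{W^{1,\infty}}\|a\|_{\dB^{s+1}_{m,1}}+\|a\|_\infty\|u\|_{\dB^{s+1}_{m,1}\cap\dB^{s+2}_{m,1}}.
\end{equation}
\end{lem}
\begin{proof}
The field $U=u+\nabla(-\Delta)^{-1}a$ satisfies
\[
\d_tU-\cA U=g+\nabla(-\Delta)^{-1}(f-\dv U-a),\qquad (D+1)a_j=-\dv U_j+f_j+u\cdot\nabla a_j .
\]
Add the heat estimate for $U_j$ to a small multiple of the transport estimate for $2^ja_j$. The coupling terms are absorbed since $j_0$ is large. Estimate \eqref{Rj} follows from \eqref{tame} and \eqref{comm}.
\end{proof}

\section{Relative energy estimates}
From here to the end of Subsection 6.1, $(\rho,u)$ is a global solution and $d\in\{2,3\}$. If $d=3$ and $\gamma\le3/2$, we assume the $L^3$ bound of Theorem \ref{main1}. Constants may depend on the solution, but not on time. We shift the origin of time so that $\cY(0)<\infty$. On bounded time intervals we have $\rho^{\pm1}\in L^\infty$, $u\in L^2(L^\infty)$ and $\nabla u\in L^1(L^\infty)$.

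\subsection{A reference solution}
\begin{lem}\label{ref}
There is a solution $(r,V)$ given by Theorem \ref{small} such that $(\rho-r,u-V)|_{t=0}\in L^2$, $|r-1|+|V|\le1/8$ and, with $\dot V=\d_tV+V\cdot\nabla V$,
\begin{gather}
\kappa(t):=\|\nabla V\|_{W^{1,\infty}}+\|(\nabla r,\dot V)\|_\infty+\|(r-1,V)\|_\infty^2\in L^1(\R_+),\label{r1}\\
\sup_{t\ge1}\big(\|V\|_{W^{2,\infty}}+\|(r,\dot V)\|_{W^{1,\infty}}+\|\d_t\dot V\|_\infty+\|r-1\|_4\big)<\infty .\label{r2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{p}, we can fix $\alpha\in(0,\frac12)$ with $(1+2\alpha)(p-2)<d$. Let $z=(a,u)|_{t=0}$. We claim that, modulo $L^2$, $z$ is arbitrarily small both for $\cX$ and for $\|\cdot\|^h_{\dB^{1+\alpha}_{\infty,1}}$.

The sum of the blocks $j<-j_1$ is small for large $j_1$. The sum $z'$ of the blocks $-j_1\le j\le j_0+3$ lies in $L^p$. Replace it by $(1-\chi_R)z'$, where $\chi_R=\chi(\cdot/R)$, $\chi(0)=1$ and $\hat\chi\in C_c^\infty$. This tends to zero in $L^p$ as $R\to\infty$. Its blocks $j\le j_0$ tend to zero in $L^2$, since $\|[\ddj,\chi_R]z'\|_2\ls R^{d/2-d/p-1}$.

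For $j>j_0+3$, let $h_j=\eta2^{-j(1+2\alpha)}$ and replace $z_j$ by $\sum_{|i-j|\le1}\dot\Delta_i(z_j1_{|z_j|\le h_j})$. The $L^2$ errors are $O(h_j^{1-p/2}2^{-jd/2})$, which is summable. The new sum tends to zero in $\dB^{d/p}_{p,1}\cap\dB^{1+\alpha}_{\infty,1}$ as $\eta\to0$. This proves the claim.

Let $(r,V)$ have these small data, and denote its norms by $\cX_r,\cY_r$. Put
\[
y_0=\|(\nabla r,V)\|^h_{\dB^\alpha_{\infty,1}},\qquad y_1=\|(\nabla r,\nabla^2V)\|^h_{\dB^\alpha_{\infty,1}}.
\]
For $m=\infty$ and $s=\alpha$, \eqref{tame} bounds the right side of \eqref{Rj} by $C(\cX_r+y_0)(\cY_r+y_1)$. By Lemma \ref{HF} and continuity, $\sup y_0+\int_0^\infty y_1$ is small. Together with $r\dot V=\cA V-\nabla\Pi(r)$ and Theorem \ref{small}, this gives \eqref{r1} and the $L^4$ bound.

Thus $r-1$ is small in $L^\infty(C^{1,\alpha})$ and $V$ is small in $L^\infty(C^\alpha)$. Schauder's estimate for the momentum equation bounds $V$ in $C^{2,\alpha}$ for $t\ge1/2$. Applying $\d_t+\dv(V\,\cdot)$ to that equation gives
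\[
r(\d_t+V\cdot\nabla)\dot V-\cA\dot V=\dv F,
\]
where $F$ is a polynomial in $\nabla V$ and $\Pi(r)$. A second Schauder estimate gives \eqref{r2}. As usual, these bounds are obtained for smooth approximations of the data and pass to the limit.
\end{proof}

\subsection{The energy inequality}
Put $\pi=\Pi(r)$, $w=u-V$ and $q=\Pi-\pi$. Then
\begin{align}
\rho Dw-\cA w+\nabla q&=-(\rho-r)\dot V-\rho\,w\cdot\nabla V,\label{w}\\
Dq+(1+\gamma\Pi)\dv w&=-\gamma q\dv V-w\cdot\nabla\pi .\label{q}
\end{align}
Let $\fa(v,w)=\int\mu\nabla v:\nabla w+(1-\mu)\dv v\dv w$, so that $\fa(w,w)\approx\|\nabla w\|_2^2$. Define
\[
H=\frac{\rho^\gamma-r^\gamma-\gamma r^{\gamma-1}(\rho-r)}{\gamma(\gamma-1)},\qquad\cE=\int\frac12\rho|w|^2+H,\qquad K=\{\rho>2\}.
\]
We have $H\approx q\approx\rho^\gamma$ on $K$, and $H\approx q^2\approx(\rho-r)^2$ outside $K$.

\begin{lem}\label{energy}
We have $w\in C(L^2)\cap L^2_{loc}(H^1)$ and $\sup_{t\ge1}\cE+\int_1^\infty\|\nabla w\|_2^2\,dt<\infty$.
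\end{lem}
\begin{proof}
We first work on a bounded time interval. Let $\psi=e^{-\epsilon\langle x\rangle}$ with $0<\epsilon<1$. Then $\psi w\in L^2(L^2)$ solves $D^*(\rho\,\psi w)-\cA(\psi w)=F$ in distributions, with $F\in L^1(L^2)+L^2(H^{-1})$. This linear problem has an energy solution, by Lions' theorem in Lagrangian coordinates. It has at most one solution in $L^2(L^2)$. Indeed, the backward problem $\rho D\varphi+\cA\varphi=G\in L^2(L^2)$ is solvable in $H^1(L^2)\cap L^2(H^2)$: multiply by $\d_t\varphi$ and use $u\in L^2(L^\infty)$. Hence $\psi w\in C(L^2)\cap L^2(H^1)$. The $L^2$ estimate for $\psi(w,q)$ in \eqref{w}--\eqref{q} is uniform in $\epsilon$, because $|\rho-r|\ls|q|$. Letting $\epsilon\to0$ gives the regularity of $w$ and the finiteness of $\cE$.

We may now use the relative energy identity
\[
\cE'+\fa(w,w)=-\int\rho\,(w\cdot\nabla V)\cdot w-(\gamma-1)\int H\dv V-\int\frac{\rho-r}r\cA V\cdot w .
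\]
The first two terms are $O(\kappa\cE)$. The third needs care where $\rho$ is small. Let $\bar\rho$ be a mollification of $\min(\rho,1)$ at unit scale. Let $\chi$ be a smooth function of $\bar\rho$ with values in $[0,1]$, equal to $1$ for $\bar\rho\le\frac14$ and to $0$ for $\bar\rho\ge\frac12$. Then $|\nabla\chi|\ls1$ and $|\{\chi\neq0\}|\ls\cE$. Poincar\'e's inequality on unit balls gives
\[
\|w\|_{L^2(\bar\rho\ge1/4)}\ls\cE^{1/2}+\|\nabla w\|_2 .
\]
Write $\frac{\rho-r}r=(1-\chi)\frac{\rho-r}r+\chi\frac\rho r-\chi$, and integrate by parts once in the term with $-\chi$. We use $(\rho-r)^2\ls\rho H$ for $\rho\ge\frac12$, $|\{\rho<\frac12\}|\ls\cE$ and $\int\chi\rho\ls\cE$. Each piece is then $O\big(\kappa\,\cE^{1/2}(\cE^{1/2}+\|\nabla w\|_2)\big)$. Since $\kappa\in L^1\cap L^\infty(1,\infty)$, Gronwall's lemma concludes.
\end{proof}

From now on $t\ge1$. As $|\{\rho<\frac12\}|\ls1$, the Gagliardo--Nirenberg inequality gives
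\begin{equation}\label{poinc}
\|F\|_{H^1}\ls\|\min(\rho,1)^{1/2}F\|_2+\|\nabla F\|_2 .
\end{equation}
The restriction on $\gamma$ enters only through the following fact. There are $\gamma_1\in(\frac d2,2)$ and $\delta>0$ such that
\begin{equation}\label{gam}
\|\rho\|_{L^{\gamma_1}(\Omega)}\ls\Big(\int_\Omega\rho^\gamma\Big)^{\frac12+2\delta}\qquad\text{for all }\Omega\subset K .
\end{equation}
If $\gamma>d/2$, take $\gamma_1\le\gamma$. Otherwise, interpolate between $L^\gamma$ and $L^3$ with $\gamma_1$ close to $\frac32$; at $\gamma_1=\frac32$ the exponent is $\frac1{3-\gamma}>\frac12$. Put $s_*=\frac{2\gamma_1}{\gamma_1-1}$. Then $s_*>4$, and $s_*<6$ if $d=3$. Hence
\begin{equation}\label{form}
\|\sqrt\rho\,F\|_2\ls\|F\|_{L^2\cap L^{s_*}}\ls\|F\|_{H^1}.
\end{equation}

\subsection{Dissipation of the density}
Let $\beta=\max(-1,\min(1,q))$, which is bounded in $L^2\cap L^\infty$. Fix $\eta>0$ so small that $\beta_1=\eta^2(\eta^2-\Delta)^{-1}\beta$ satisfies $|\beta_1|\le\frac12$. Put
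\[
M=\nabla(\Delta-\eta^2)^{-1},\qquad\phi=M\beta,\qquad\cB=\|\phi\|_{H^1}^2+\|q-\beta\|_1\ls1 .
\]
We have $\beta=\dv\phi+\beta_1$ and $\nabla\beta_1=-\eta^2\phi$, and $\phi$ is bounded in $W^{1,m}$ for $2\le m<\infty$. Therefore
\begin{equation}\label{B}
\|\nabla\beta\|_{H^{-1}}^2+\|\beta\|_4^4+\int_K\rho^\gamma\ls\cB\ls\int q\dv\phi .
\end{equation}
The last inequality follows from Plancherel's formula and $(q-\beta)\dv\phi\ge\frac12|q-\beta|$.

\begin{lem}\label{bog}
$\int_1^\infty\cB\,dt<\infty$.
\end{lem}
\begin{proof}
Let $\cR=\cB^{1/2}\|\nabla w\|_2+\|\nabla w\|_2^2+\kappa$. By \eqref{poinc}, $\|w\|_2\ls1+\|\nabla w\|_2$. Interpolation then gives
\begin{equation}\label{wm}
\cB^{1/2}\|w\|_m^2\ls\cR\qquad(4\le m<\infty,\ m\le6\text{ if }d=3).
\end{equation}
Testing \eqref{w} with $\phi$ yields
\[
\int q\dv\phi=\frac d{dt}\int\rho w\cdot\phi-\int\rho w\cdot D\phi+O(\cR),\qquad\Big|\int\rho w\cdot\phi\Big|\ls1 .
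\]
We have
\[
D\phi=[V\cdot\nabla,M]\beta+w\cdot\nabla\phi+MF,\qquad F=D\beta+\beta\dv w-\dv(\beta w).
\]
The commutator is $O(\kappa)$ in $L^2\cap L^\infty$. By \eqref{gam} and \eqref{B}, $\|\rho\|_{L^{\gamma_1}(K)}\ls\cB^{1/2}$. So \eqref{wm} gives $\int\rho|w|^2|\nabla\phi|\ls\cR$, using $m=4$ outside $K$ and $m$ slightly above $s_*$ on $K$.

Next, \eqref{q}, \eqref{B} and \eqref{wm} give $\|(D\beta,\beta w)\|_2^2\ls\cR$. Hence $\|F\|_{H^{-1}}\ls\cR^{1/2}$ and $\|MF\|_{s_*}\ls\cR^{1/2}+\|w\|_{s_*}$. Outside $K$ we have $|a|\ls|\beta|+|r-1|$. Writing $\rho=1+a$, we find
\[
\Big|\int\rho w\cdot MF\Big|\ls\big(\|\dv w\|_2+\|aw\|_{L^2(K^c)}\big)\|F\|_{H^{-1}}+\cB^{1/2}\|w\|_{s_*}\|MF\|_{s_*}\ls\cR .
\]
Integrate in time, and use \eqref{B}, Young's inequality and Lemma \ref{energy}.
\end{proof}

\section{Eventual regularity}
This section is the core of the proof.

\begin{prop}\label{reg}
Let $\zeta_*=Du-\dot V$. For some $T$,
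\[
\sup_{t\ge T}\Big(\|w\|_{H^1\cap W^{1,4}}+\|(q,\rho-r)\|_{L^2\cap L^{24}}+\int_t^{t+1}\|\zeta_*\|_{H^1}^2\Big)<\infty .
\]
Moreover $\|\sqrt\rho\,\zeta_*(t)\|_2\to0$ as $t\to\infty$, outside a null set of times.
\end{prop}

\subsection{The regularized functional}
Fix an integer $k\ge24$ with $\frac1k\le\frac1{s_*}-\frac12+\frac1d$, and let $\varphi(x)=\int_0^x\min(1,y_+^{k-1})\,dy$. For a level $L\ge2$, define
\begin{gather*}
N=L^{k-1},\qquad\rho_L=\min(\rho,L),\qquad\Pi_\sharp=L\varphi(\Pi/L),\qquad\Pi_\flat=\Pi-\Pi_\sharp,\\
q_\flat=\Pi_\flat-\pi,\qquad\cH=\rho\int_1^\rho N\Pi_\sharp(y)\,y^{-2}\,dy .
\end{gather*}
In the last formula $\Pi_\sharp$ is regarded as a function of the density. Uniformly in $L$,
\begin{equation}\label{trunc}
\begin{gathered}
N\Pi_\sharp\approx\Pi_+\min(\Pi_+,L)^{k-1},\qquad\tfrac12\min(\Pi,L)\le\Pi_\flat\le\min(\Pi,L)\ \text{ if }\Pi\ge0,\\
\cH\gtrsim N\Pi_\sharp\ \text{ on }K,\qquad0\le\d_L\cH\ls L^{-1}N\Pi_\sharp1_{\Pi>L},\qquad|\d_L\Pi_\flat|^2\ls L^{-k}N\Pi_\sharp .
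\end{gathered}
\end{equation}
The bound on $\d_L\cH$ uses $\gamma>1$ and $\d_L(N\Pi_\sharp)=(k-1)L^{k-2}(\Pi-L)_+$.

At each time, consider the quadratic functional on $H^1\times H^1$
\[
\mathcal L(W,\zeta)=-\fa(W,\zeta)+\int\Big(q_\flat\dv\zeta-(\rho_L-r)\dot V\cdot\zeta-\frac12\rho_L|\zeta|^2+\frac N2\rho|w-W|^2\Big).
\]
With $v=w-W$, its critical points are the solutions of
\begin{equation}\label{EL}
\rho_L\zeta=\cA W-\nabla q_\flat-(\rho_L-r)\dot V,\qquad\cA\zeta=N\rho v .
\end{equation}
Test these equations with $\zeta+\epsilon W$ and $W-\epsilon\zeta$ respectively. For small $\epsilon$, the resulting bilinear form is coercive, locally uniformly in time. So \eqref{EL} has a unique solution. Put
\[
\Phi=\mathcal L(W,\zeta)+\int\cH=\int\Big(\frac12\rho_L|\zeta|^2+\frac N2\rho|v|^2+\cH\Big),\qquad\cD=\fa(\zeta,\zeta)+N\fa(v,v).
\]
The second equation in \eqref{EL} gives
\begin{equation}\label{id}
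N\int\rho|v|^2=-\fa(\zeta,v)\le N^{-1/2}\cD,\qquad\fa(\zeta,\zeta)=-N\int\rho v\cdot\zeta .
\end{equation}

\begin{lem}\label{init}
For each constant $L$, $\Phi\in L^1(1,\infty)$.
\end{lem}
\begin{proof}
Constants may depend on $L$ here. Let $S=\int\rho_L|\zeta|^2+N\rho|v|^2$. By \eqref{id}, \eqref{form} and \eqref{poinc}, $\|\zeta\|_{H^1}\ls S^{1/2}$. By \eqref{EL}, $S=\langle\cA w-\nabla q_\flat-(\rho_L-r)\dot V,\zeta\rangle$. Hence $S\ls\|\nabla w\|_2^2+\|\nabla q_\flat\|_{H^{-1}}^2+\kappa$. Considering $K$ and $K^c$ separately, we also have
\[
\|q_\flat-\beta\|_2^2+\int\cH\ls\int_K\rho^\gamma+\|q-\beta\|_1+\|\beta\|_4^4+\|\pi\|_k^k\ls\cB+\kappa .
\]
By \eqref{B}, $\Phi\ls\|\nabla w\|_2^2+\cB+\kappa$.
\end{proof}

\subsection{The differential inequality}
\begin{lem}\label{diff}
There are constants $L_*,C_*$ with the following property. Let $L(t)\ge L_*$ be Lipschitz, with $0\le L'\le L^{3/2}$. Then $\Phi$ is locally absolutely continuous, and
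\[
\Phi'+\tfrac12\cD\le C_*\qquad\text{almost everywhere on }\{\Phi\le1\}.
\]
\end{lem}
\begin{proof}
Constants are now independent of $L$.

\emph{Step 1: the derivative of $\Phi$.} Pull $\mathcal L$ back by the bi-Lipschitz flow of $u$. Since $\nabla u\in L^1_{loc}(L^\infty)$, the coefficients of its quadratic part are absolutely continuous in time with values in $L^\infty$. By \eqref{w}, \eqref{q} and Lemma \ref{energy}, its linear part is absolutely continuous with values in $H^{-1}$, and its constant term is absolutely continuous. The critical point is therefore absolutely continuous in these coordinates. Consequently, we may differentiate the critical value as if $DW=D\zeta=0$.

This produces the term $N\langle\rho Dw,v\rangle$. By \eqref{w} and \eqref{EL},
\[
\rho Dw=\cA v-\nabla\Pi_\sharp+\rho\zeta-(\rho-\rho_L)(\zeta+\dot V)-\rho\,w\cdot\nabla V .
\]
Also $D^*\cH=-N\Pi_\sharp\dv u+L'\d_L\cH$. Using $N\rho v=\cA\zeta$, we obtain $\Phi'+\cD=I_1+I_2+I_3+I_4$, where
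\begin{align*}
I_1&=\int O\big(|\nabla u|(|\nabla W|+|q_\flat|)|\nabla\zeta|\big)+\int Dq_\flat\dv\zeta+\fa(\zeta,w\cdot\nabla V),\\
I_2&=-\int D^*\big((\rho_L-r)\dot V\big)\cdot\zeta-\frac12\int(D^*\rho_L)|\zeta|^2,\\
I_3&=\frac{N'}2\int\rho|v|^2-N\int(\rho-\rho_L)(\zeta+\dot V)\cdot v,\\
I_4&=-N\int\Pi_\sharp\dv(V+W)+L'\int\d_L\cH .
\end{align*}

\emph{Step 2: consequences of $\Phi\le1$.} Put $\cD_1=1+\cD$, $\Omega=\{\rho>L\}$ and $\Theta=1+\min(\Pi_+,L)$. Note that $\rho_L+|q_\flat|\ls\Theta$ and that $\Pi$ is bounded in $L^4(K^c)$. From \eqref{trunc} and \eqref{gam},
\begin{equation}\label{s1}
\begin{gathered}
\int N\Pi_\sharp+\|\Theta\|_{L^k(K)}+\|(q_\flat,\rho_L-r)\|_{L^2\cap L^k}+\|L'\d_L\Pi_\flat\|_2\ls1,\\
\int_\Omega\rho^\gamma\ls N^{-1},\qquad\|\sqrt\rho\,\zeta\|_{L^2(\Omega)}\ls N^{-\frac14-\delta}\|\zeta\|_{H^1}.
\end{gathered}
\end{equation}
Thus \eqref{id} gives $\fa(\zeta,\zeta)\ls N^{1/2}(1+N^{-1/4}\|\zeta\|_{H^1})$. With \eqref{poinc} and \eqref{id}, we get
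\begin{equation}\label{s2}
\|\zeta\|_{H^1}\ls\min(N^{\frac14},\cD_1^{\frac12}),\qquad\|v\|_{H^1}\ls N^{-\frac12}\cD^{\frac12},\qquad N\|\sqrt\rho\,v\|_2\le N^{\frac14}\cD^{\frac12}.
\end{equation}
By the choice of $k$, $W^{1,2k/(k+2)}\subset L^2\cap L^{s_*}$. By \eqref{form} and duality, the norm of $\rho v$ in $W^{-1,2k/(k-2)}$ is $O(\|\sqrt\rho\,v\|_2)$. Elliptic regularity for $\cA\zeta=N\rho v$ then gives
\begin{equation}\label{s3}
\|\nabla\zeta\|_{2k/(k-2)}\ls N^{1/4}\cD_1^{1/2}.
\end{equation}

Since $\|\sqrt\rho\,W\|_2\ls1$, testing the first equation in \eqref{EL} with $W$ gives $\|W\|_{H^1}\ls1$. Write $W=W_1+W_2$, where
\[
W_1=-(1-\cA)^{-1}\nabla q_\flat,\qquad W_2=(1-\cA)^{-1}\big(W-\rho_L\zeta-(\rho_L-r)\dot V\big).
\]
By \eqref{s1}, $\rho_L\zeta$ is bounded in $L^2+L^{12/7}\subset W^{-1,4}$, and $\|\rho_L\zeta\|_4\ls\|\zeta\|_{H^1}$. Also $\dv W_1=q_\flat-(1-\Delta)^{-1}q_\flat$. Since $d<4$, we conclude that
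\begin{equation}\label{s4}
\|W\|_{H^1\cap W^{1,4}}+\|\nabla W_1\|_k\ls1,\qquad\|\nabla W_2\|_\infty+\|\dv W-q_\flat\|_\infty\ls\cD_1^{1/2}.
\end{equation}
In particular $\|w\|_{H^1}\ls1+N^{-1/2}\cD^{1/2}$.

\emph{Step 3: estimates of $I_1,\dots,I_4$.} Let $\Xi=(1-\varphi'(\Pi/L))(1+\gamma\Pi)$. It vanishes for $\Pi\ge L$, so $|\Xi|\ls\Theta$. Moreover $\|\Xi-1-\gamma\pi\|_2\ls1$, and
\[
Dq_\flat=-\Xi\dv w-(\Xi-1-\gamma\pi)\dv V-w\cdot\nabla\pi+L'\d_L\Pi_\flat .
\]
Hence
\[
I_1\ls(1+\|w\|_{H^1})\cD^{1/2}+\int|\nabla\zeta|\,(|\nabla W|+|\nabla v|)(|\nabla W|+\Theta).
\]
By \eqref{s1} and \eqref{s4}, $|\nabla W|(|\nabla W|+\Theta)$ is bounded in $L^2$. By \eqref{s2}--\eqref{s4}, the remaining part of the integral is at most
\[
\|\nabla v\|_2\Big(\|\nabla\zeta\|_{\frac{2k}{k-2}}\|\nabla W_1\|_k+\|\nabla\zeta\|_2\big(\|\nabla W_2\|_\infty+2L\big)\Big)\ls LN^{-1/4}\cD_1 .
\]
Thus $I_1\ls\cD_1^{1/2}+LN^{-1/4}\cD_1$.

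Next, $D^*\rho_L=(L'+L\dv u)1_\Omega$. Since $|\Omega|\ls N^{-1}$ and $u=V+W+v$,
\[
L\|\dv u\|_{L^2(\Omega)}\ls LN^{-1/4}+LN^{-1/2}\cD^{1/2}.
\]
The term with $L'$ has a good sign in the second integral of $I_2$. By \eqref{s2}, that integral contributes at most $CLN^{-1/4}\cD_1$. For the first integral, use
\[
D^*\big((\rho_L-r)\dot V\big)=(\rho_L-r)(\d_t\dot V+u\cdot\nabla\dot V)+\big(D^*\rho_L-\dv(rw)\big)\dot V .
\]
By \eqref{r2}, its $H^{-1}$ norm is $O(1+LN^{-1/2}\cD^{1/2})$. So $I_2$ obeys the same bound as $I_1$.

Since $N'\ls L^{1/2}N$, estimates \eqref{id}, \eqref{s1} and \eqref{s2} give
\[
I_3\ls L^{\frac12}N^{-\frac12}\cD+N^{\frac14}\cD^{\frac12}\big(N^{-\frac14-\delta}\cD_1^{\frac12}+N^{-\frac12}\big).
\]

Finally, \eqref{s4} gives $\dv(V+W)\ge\Pi_\flat-C\cD_1^{1/2}$. By \eqref{trunc} and \eqref{s1},
\[
I_4\le C\cD_1^{1/2}-\int N\Pi_\sharp\big(\Pi_\flat-CL^{1/2}1_{\Pi>L}\big)\le C\cD_1^{1/2}
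\]
for large $L$. Here the damping by the truncated pressure pays for the growth of the level.

Altogether, $\Phi'+\cD\le C\cD_1^{1/2}+C(LN^{-1/4}+N^{-\delta})\cD_1$. The lemma follows for $L_*$ large.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}
Fix $\tau>0$ with $L_0:=4\tau^{-2}\ge L_*$ and $(1+3C_*)\tau<1$. By Lemma \ref{init}, for every large $t$ there is $t_0\in[t-2\tau,t-\tau]$ such that $\Phi(t_0)\le\tau$ at the level $L_0$. For $L_1>L_0$, apply Lemma \ref{diff} from time $t_0$, with
\[
L(t')=\min\big(L_1,\,4(t_0+\tau-t')_+^{-2}\big).
\]
By continuity, $\Phi<1$ up to time $t+\tau$. On $[t,t+\tau]$ we have $L=L_1$ and
\[
\sup_{[t,t+\tau]}\Phi\le(1+3C_*)\tau,\qquad\int_t^{t+\tau}\cD\le2(1+3C_*)\tau .
\]
Let $L_1\to\infty$ on this fixed interval. Then $\rho_L=\rho$ eventually, $q_\flat\to q$ in $L^2$, and $v\to0$ in $L^2(H^1)$. By \eqref{EL} and \eqref{w}, $\zeta$ converges weakly in $L^2(H^1)$ to $\zeta_*$. The bounds \eqref{s1} and \eqref{s4} pass to the limit, and $\|\sqrt\rho\,\zeta_*\|_2^2\ls\tau$ almost everywhere. One value of $\tau$ gives the uniform bounds. Letting $\tau\to0$ gives the convergence. \qed

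\section{Low-frequency and high-frequency analysis}
\subsection{Return to the critical space}
Let $\cO$ be the class of functions $\varepsilon\ge0$ with $\int_t^{t+1}\varepsilon\to0$ as $t\to\infty$. Below, $\varepsilon$ denotes various elements of $\cO$.

\begin{lem}\label{lip}
We have $\|(a,u)(t)\|_\infty\to0$ and $\|\nabla u\|_\infty\in\cO$.
\end{lem}
\begin{proof}
By Proposition \ref{reg} and H\"older's inequality, $\|\rho\zeta_*\|_4\ls\|\sqrt\rho\,\zeta_*\|_2^{1/8}\|\zeta_*\|_{H^1}^{7/8}$. So $\cA w-\nabla q=\rho\zeta_*+(\rho-r)\dot V$ has its $L^4$ norm in $\cO$. Therefore $G=(\dv w-q,\curl w)$ is bounded in $L^2$ and $\|\nabla G\|_4\in\cO$. By interpolation, $\|G\|_{C^{1/4}}\in\cO$. Hence $\Gamma=\dv u-\Pi$ satisfies $\|\Gamma\|_{C^{1/4}}\in\cO$.

The function $\vartheta=\rho^{-\gamma}$ solves the linear equation
\begin{equation}\label{theta}
D(\vartheta-1)+(1-\gamma\Gamma)(\vartheta-1)=\gamma\Gamma .
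\end{equation}
It follows that $\|a\|_\infty\to0$. Now $\d_tw=\zeta_*-u\cdot\nabla w-w\cdot\nabla V$ is bounded in $L^2$ for large $t$. By Lemma \ref{energy}, each block of $w$ tends to zero in $L^2$. Since $w$ is bounded in $L^2\cap W^{1,4}$, we get $\|w\|_\infty\to0$. Also $\|V\|_\infty\to0$, by \eqref{r1} and \eqref{r2}.

For the gradient, let $o_j(F)$ be the supremum, over balls $B$ of radius $2^{-j}$, of the mean of $|F(x)-F(x')|$ on $B\times B$. Then $\|\ddj F\|_\infty\ls o_j(F)$, and the bound on $G$ gives
\[
\|\nabla u\|_\infty\ls\varepsilon(t)+\sum_{j\ge0}o_j(\vartheta).
\]
Take $T$ large and put $\cU(t)=\int_T^t\|\nabla u\|_\infty$. Let $\Psi_s$ be the flow from time $t$ back to time $s\in[T,t]$. Its Lipschitz constant is at most $e^{\cU(t)-\cU(s)}$. Its Jacobian is a ratio of densities, hence comparable to $1$. Comparing \eqref{theta} along two trajectories gives
\[
o_j(\vartheta(t))\ls e^{-\frac{t-T}2}o_j\big(a(T)\circ\Psi_T\big)+\int_T^te^{-\frac{t-s}2}o_j\big(\Gamma(s)\circ\Psi_s\big)\,ds .
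\]
By H\"older continuity, $\sum_{j\ge0}o_j(\Gamma(s)\circ\Psi_s)\ls\varepsilon(s)(1+\cU(t)-\cU(s))$. For a block $a_n(T)$, with $c_n=2^{nd/p}\|a_n(T)\|_p\in\ell^1$, we have
\[
o_j\big(a_n(T)\circ\Psi_T\big)\ls c_n\min\big(1,\,2^{(j-n)d/p},\,2^{n-j}e^{\cU(t)}\big).
\]
The sum over $j$ and $n$ is at most $C_T(1+\cU(t))$.

Put $y(t)=\int_T^te^{-(t-s)/2}\|\nabla u\|_\infty\,ds$. By Fubini's theorem, for $T$ large the term containing $\cU(t)-\cU(s)$ contributes at most $y/4$. Thus
\[
y'+\tfrac12y=\|\nabla u\|_\infty\le\varepsilon(t)+C_Te^{-\frac{t-T}2}(1+\cU)+\tfrac14y .
\]
Since $\cU\le2\int_T^t(y'+\frac14y)$, Gronwall's lemma gives $\cU\ls1+t$. Hence $y'+\frac14y\le\varepsilon$, so $y\to0$ and $\|\nabla u\|_\infty\in\cO$.
\end{proof}

\begin{lem}\label{crit}
$\liminf_{t\to\infty}\cX(t)=0$.
\end{lem}
\begin{proof}
\emph{High frequencies.} Since $(\rho-r,w)$ is bounded in $L^2$, the norm $\|(a,u)\|^\ell_{\dB^{d/p}_{p,1}}$ is bounded. Write
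\[
g=-u\cdot\nabla u-\nabla(\Pi-a)-a\dot V-a\zeta_* .
\]
By \eqref{tame} and Lemma \ref{lip}, the first two terms have $\|\cdot\|^h_{\dB^{d/p-1}_{p,1}}$ norm $o(1)(1+\cY^h)$. By Theorem \ref{small} and Proposition \ref{reg}, $\|\dot V\|_{\dB^{d/p-1}_{p,1}}$ and $\|\zeta_*\|_{\dB^{1/2}_{2,1}}$ belong to $\cO$. Moreover $\dB^{1/2}_{2,1}\subset\dB^{s}_{p,1}$ with $s=\frac dp-\frac{d-1}2\ge\frac dp-1$. By \eqref{prod}, the last two terms contribute $\varepsilon(1+\cX^h)$. Lemma \ref{HF}, with $m=p$ and $s=\frac dp-1$, now gives for large $T$
\[
\cX^h(t)\ls e^{-c_0(t-T)}\cX^h(T)+\int_T^te^{-c_0(t-\tau)}\varepsilon\,(1+\cX^h)\,d\tau .
\]
Hence $\cX^h(t)\to0$.

\emph{Low frequencies.} For large $t$ we have $q=\beta$ and $\rho-r=q+O\big(|q|(|a|+|r-1|)\big)$. Choose $t_n\to\infty$ with $\cB(t_n)\to0$. By \eqref{B} and the proof of Lemma \ref{lip}, each block of $(\rho-r,w)(t_n)$ tends to zero in $L^2$. The reference solution tends to zero for the norm $\cX$. If $d=3$, the $L^2$ bound on $(\rho-r,w)$ and dominated convergence give $\cX(t_n)\to0$.

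If $d=2$, we need to bound the blocks uniformly by a summable sequence. Space-time norms are taken over $(T,\infty)$, with $T$ large. We claim that $Z=(a,\rho u)$ satisfies
\begin{equation}\label{44}
Z\in L^4(L^4),\qquad Z^h\in L^4(L^p).
\end{equation}
The pair $(r-1,V)$ has these properties, since it lies in $L^4(\dB^{2/p-1/2}_{p,1})$ and $p<4$. So does $(q,w)$, since it is bounded in $L^2\cap L^\infty$ and
\[
\|(q,w)\|_4^4+\|(q,w)^h\|_2^2\ls\cB+\|\nabla w\|_2^2 .
\]
The quadratic corrections are handled by $\|bF\|_p\ls\|F\|_4+\|F^h\|_p$, which holds for $b$ bounded in $L^p\cap L^\infty$. This proves \eqref{44}.

Put $\eta_T=\|Z\|_{L^4(L^4)}$, $\nu=\frac2p-\frac12\in(0,\frac12]$ and $c_j=\|Z_j\|_{L^\infty(L^2)}+2^{j/2}\|Z_j\|_{L^4(L^2)}$ for $j\le j_0$. By \eqref{duh},
\[
c_j\ls\|Z_j(T)\|_2+\|\ddj Q(Z)\|_{L^2(L^2)},
\]
so $(c_j)$ is bounded. Splitting $Q(Z)=Q(\dot S_jZ)+(Q(Z)-Q(\dot S_jZ))$ and using Bernstein's inequality, we get
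\begin{align*}
\|\ddj Q(Z)\|_{L^2(L^2)}&\ls\eta_T\big(2^{-j}\|\nabla\dot S_jZ\|_{L^4(L^4)}+2^{j\nu}\|Z-\dot S_jZ\|_{L^4(L^p)}\big)\\
&\ls\eta_T\Big(\sum_{i\le j_0}2^{-\nu|i-j|}c_i+2^{j\nu}\Big).
\end{align*}
By \eqref{au}, $\|\ddj(au)\|_2\ls2^{2j\nu}$ for $t\ge T$. In particular $(\|Z_j(T)\|_2)_{j\le j_0}$ is summable. As $\eta_T$ is small, a Neumann series gives $(c_j)\in\ell^1$. Thus $\|(a_j,u_j)(t_n)\|_2\ls c_j+2^{2j\nu}$, and dominated convergence gives $\cX(t_n)\to0$.
\end{proof}

\subsection{Weighted estimates for small solutions}
Here $d\ge2$ is arbitrary. Let $\xi_0=\frac342^{j_0}$ and
\[
\omega(t,\xi)=\exp\big(\theta t\min(|\xi|,\xi_0)\big).
\]
Let $\cX_\omega,\cY_\omega$ be the norms $\cX,\cY$ of the function with Fourier transform $\omega\,(\hat a,\hat u)$. They are finite whenever $\cX,\cY$ are. On the blocks $j\ge j_0$, the weight is the constant $e^{\theta\xi_0t}$.

\begin{prop}\label{gev}
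There are $c,C>0$ with the following property. Let $0<\theta\le c$, $\tau>0$ and $C_\tau=Ce^{C\theta^2\tau}$. If $C_\tau^2\cX(0)\le c$, then $\cX_\omega(\tau)\le C_\tau\cX(0)$.
\end{prop}
\begin{proof}
Write $z=(a,u)$ and $(f,g)=\cN(z)$. We treat $\cN(z^\ell)$ and $\cN(z)-\cN(z^\ell)$ separately, assuming that $\cX_\omega$ is small.

We have $\omega(\xi+\xi')\le\omega(\xi)\omega(\xi')$, and $L^2$-based Besov norms depend only on the modulus of the Fourier transform. So \eqref{prod} with $m=2$ remains true with the weight. Expanding $I$ and $J$ in power series, we find that the weighted $\dB^{d/2-1}_{2,1}$ norm of $\cN(z^\ell)$ is $O(\cX_\omega\cY_\omega)$. Since $\dv(a^\ell u^\ell)$ has bounded spectrum, this also bounds the weighted contribution of $\cN(z^\ell)$ to $\sum_{j\ge j_0}2^{j(d/p-1)}R_j$.

The difference $\cN(z)-\cN(z^\ell)$ is a sum of products $FG$, or first derivatives of such products, where $(F,G)$ is one of
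\[
(u^\ell,a^h),\ \ (a,u^h),\ \ (u^\ell,\nabla u^h),\ \ (\nabla u,u^h),\ \ (I(a),\cA u^h),\ \ (I_0\cA u^\ell,a^h),\ \ (J_0,a^h).
\]
Here $I_0,J_0$ are smooth functions of $(a,a^\ell)$, and $J_0(0,0)=0$. Apply Lemma \ref{lowprod} with $m=\max(p,d)$, which is allowed by \eqref{p}. Since $\frac dm+\frac dp>1$, the low frequencies of the difference are $O(\cX\cY^h)$ in $\dB^{d/2-1}_{2,1}$.

By \eqref{prod}, the difference contributes $O(\cX\cY^h)$ to the first two terms of $\sum2^{j(d/p-1)}R_j$. The rest of the third term of $R_j$ comes from
\[
\big(u\cdot\nabla\ddj a^h-\ddj\dv(a^hu)\big)-\ddj\dv(a^\ell u^h)+u\cdot\nabla\ddj a^\ell .
\]
Use \eqref{comm} for the first part and \eqref{prod} for the second. The last part vanishes for $j>j_0+1$, and is otherwise $O(\|u\|_\infty\|a_j\|_p)$ in $L^p$. Now
\[
\|u\|_\infty+\|u\|_{\dB^{d/p+1}_{p,1}}\ls\cX+\cY^h,\qquad\|a\|^h_{\dB^{d/p}_{p,1}}\ls\min(\cX,\cY^h).
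\]
So these terms, and the fourth term of $R_j$, are $O(\cX\cY^h)$ as well. Since $\omega\le e^{\theta\xi_0t}$, the weight turns this into $O(\cX\cY_\omega)$.

For $0\le t-s\le\tau$,
\[
\frac{\omega(t,\xi)}{\omega(s,\xi)}\,e^{-c_0(t-s)|\xi|^2}\le e^{\theta^2\tau/(2c_0)}\,e^{-c_0(t-s)|\xi|^2/2}.
\]
Duhamel's formula for $j\le j_0$, and Lemma \ref{HF} with the exponent $\theta\xi_0$ for $j\ge j_0$, therefore give
\[
\cX_\omega(t)+\int_0^t\cY_\omega\le C_\tau\Big(\cX(0)+\int_0^t\cX_\omega\cY_\omega\Big),\qquad t\le\tau .
\]
A continuity argument concludes.
\end{proof}

\section{Proofs of main results}
\subsection{Proof of Theorem \ref{main1}}
By Lemma \ref{crit}, $\cX(T)$ is as small as we like for some $T$. By uniqueness, the solution coincides after time $T$ with the one given by Theorem \ref{small}. This proves the conclusion. Conversely, if $\cX(t)\to0$, then $\rho\le2$ for large $t$. On bounded intervals, $a$ is bounded in $L^4\cap L^\infty$. So the $L^3$ condition is necessary. \qed

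\subsection{Proof of Theorem \ref{main2}}
We first show that \eqref{low} persists on any interval $[0,T]$ when $d\le3$. Let $m=\max(p,d)$. Then $(a,u)\in L^2(0,T;L^m)$, so $Q(Z)\in L^1(0,T;L^{m/2})$. By \eqref{duh},
\[
\|Z_j(t)\|_2\ls\|Z_j(0)\|_2+C_T2^{j(1+\frac{2d}m-\frac d2)},\qquad1+\frac{2d}m-\frac d2\ge\sigma_0 .
\]
Hence the $\dB^{-\sigma_1}_{2,\infty}$ condition on the low frequencies persists for $Z$.

At each time, this condition is the same for $Z$ and for $(a,u)$. Indeed, this follows from \eqref{au} unless $d=3$, $p<3$ and $\sigma_1>\frac12$. In that case, either condition and \eqref{au} with $m=3$ give $(a,u)^\ell\in L^2$. We can then use \eqref{au} with $m=p$.

So in both cases of the theorem, Theorem \ref{XX} applies from some time on. For large $t$, it bounds $\|(a,u)\|^\ell_{\dB^{-\sigma_1}_{2,\infty}}$ and gives
\[
\cX(t)\ls t^{-\sigma_*},\qquad\sigma_*=\tfrac12\big(\tfrac d2-1+\sigma_1\big)>0 .
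\]
Interpolation yields \eqref{dl} for $s\le\frac d2-1$. Now apply Proposition \ref{gev} on $[t/2,t]$ with $\theta=t^{-1/2}$. We obtain
\[
\sum_{j\le j_0}e^{c2^j\sqrt t}\,2^{j(\frac d2-1)}\|(a_j,u_j)(t)\|_2\ls t^{-\sigma_*},
\]
which gives \eqref{dl} for all $s\ge\frac d2-1$.

Finally, take $\theta=\epsilon\sqrt{(\log t)/t}$. Then $C_\tau\ls t^{C\epsilon^2}$. For small $\epsilon$ and large $t$, the hypothesis of Proposition \ref{gev} still holds. We get $e^{\theta\xi_0t/2}\cX^h(t)\ls1$, which is \eqref{dh}. \qed

\subsection{Proof of Corollary \ref{cor}}
For the low frequencies, use \eqref{dl} with $s=l+\frac d2-\frac dm$. For the high frequencies, use $\dB^\sigma_{p,1}\subset\dB^l_{m,1}$. Estimate \eqref{dh} then settles the case of $a$, and that of $u$ for $\sigma\le\frac dp-1$.

For the remaining exponents, it suffices by interpolation to bound $\|u(t)\|^h_{\dB^{d/p+1}_{p,1}}$ for large $t$. We argue as in \cite{DX}. Let $y$ be the $\widetilde L^\infty(t-1,t;\dB^{d/p+1}_{p,1})$ norm of the high frequencies of $(t'-t+1)u(t')$. The heat estimate, \eqref{prod} and Theorem \ref{small} give $y\ls\cX(t-1)(1+y)$. Hence $y\ls\cX(t-1)\ls1$. \qed

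\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization of solutions to the compressible Navier-Stokes equations, \emph{Adv. Math.} (2024).
\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990).
\bibitem{CD} F. Charve and R. Danchin, A global existence result for the compressible Navier-Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 198 (2010).
\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for compressible Navier-Stokes equations with highly oscillating initial velocity, \emph{Comm. Pure Appl. Math.} 63 (2010).
\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \emph{Invent. Math.} 141 (2000).
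\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014).
\bibitem{DM} R. Danchin and P. B. Mucha, Compressible Navier-Stokes system: large solutions and incompressible limit, \emph{Adv. Math.} 320 (2017).
\bibitem{DX} R. Danchin and J. Xu, Optimal time-decay estimates for the compressible Navier-Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 224 (2017).
\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012).
\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, \emph{J. Funct. Anal.} 87 (1989).
\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, \emph{Ann. Inst. Fourier} 53 (2003).
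\bibitem{H} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
\bibitem{HHW} L. He, J. Huang and C. Wang, Global stability of large solutions to the 3D compressible Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 234 (2019).
\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier-Stokes equations, \emph{Adv. Math.} 228 (2011).
\bibitem{Ho} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
\bibitem{HPZ} G. Hong, H. Peng and C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier-Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.
\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Proc. Japan Acad. Ser. A} 55 (1979).
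\bibitem{OT} M. Oliver and E. S. Titi, Remark on the rate of decay of higher order derivatives for solutions to the Navier-Stokes equations in $\R^n$, \emph{J. Funct. Anal.} 172 (2000).
\bibitem{V} M. Vishik, Hydrodynamics in Besov spaces, \emph{Arch. Ration. Mech. Anal.} 145 (1998).
\bibitem{WZ} G. Wu and X. Zhong, Long-time behavior to the 3D isentropic compressible Navier-Stokes equations, arXiv:2407.17439.
\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions, \emph{J. Differential Equations} 274 (2021); arXiv:1812.11714.
\bibitem{X} J. Xu, A low-frequency assumption for optimal time-decay estimates to the compressible Navier-Stokes equations, \emph{Comm. Math. Phys.} 371 (2019).
\end{thebibliography}
\end{document}
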